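# Nonplanar Integrability at Finite Impurity Density

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the one loop dilatation operator in the $SU(3)$ sector of $\mathcal N=4$ super Yang-Mills theory, acting on operators dual to AdS giant gravitons joined by a fixed number of strings. The impurity density $\alpha$ is finite, all interactions are kept, and the Young diagram labels are not truncated. We construct operators with a definite anomalous dimension at large $N$. This dimension is a sum of ground state energies of an open spin chain of variable length. A finite fraction of each operator lies outside the usual sector with one row per giant, and this changes the result at first order in $\alpha$. We obtain the complete first order correction in closed form. With the giants treated as slow collective coordinates, the two giant system remains integrable at finite $\alpha$. Its oscillator frequency is unchanged at order $\alpha$ and is corrected at order $\alpha^2$. For large giants we compute the leading correction to all orders in $\alpha$.

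## 1 Introduction

Integrability of the planar dilatation operator [2] has a counterpart for operators of dimension $O(N)$, which are described by Schur and restricted Schur polynomials [3]. Extending the $SU(2)$ analysis of [4], de Mello Koch, Mohammed and Smith [1] studied operators built from $n$ fields $Z$, $m$ fields $Y$ and $p$ fields $X$, and labeled by two long rows or columns. They found decoupled harmonic oscillators. Their argument needs $m,p\ll n$, drops the interaction between $X$ and $Y$, and neglects mixing with Young diagrams of other shapes. Does the result survive when $(m+p)/n$ is finite?

The oscillators have since been extended to any fixed number of rows, where they are labeled by Gauss graphs [5,6], and conjecturally to all loops [7]. Corrections in the impurity density were studied in [8,9], and the interactions among impurities were assembled into a hopping model in [10,11]. All of this work keeps the number of rows fixed. For charges much larger than $N$, a classical matrix model was obtained in [12].

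A second line of work describes strings on giants by open chains of variable length [13,14,15], with both ends on giants that rotate in the same plane. Maximal sphere giants at an angle were treated in [16]. We will use the coherent states of Berenstein and Wang [17], who also explained how to attach strings and how to obtain a collective coordinate action (see also [18]). To our knowledge the mixing problem for AdS giants at an angle has not been solved. It is the problem posed by a finite impurity density.

*Our goal is to remove the condition $m,p\ll n$ for operators with long rows, keeping both the $X$–$Y$ interaction and the mixing with every other Young diagram. We find that the second effect is as large as the first, and that it is needed to preserve the harmonic spectrum at first order in the density.*

In section 2 we define the operators and compute their two point functions. In section 3 we evaluate the full dilatation operator on them, and in section 4 we obtain the anomalous dimensions (4.6). These sections use no approximation other than large $N$. In section 5 we add the usual adiabatic treatment of the giants and derive the oscillator spectra (5.5) and (5.7). We discuss the results in section 6. Appendix A evaluates a saddle point, and Appendix B determines which Young diagrams contribute to our operators.

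## 2 Operators and Their Two Point Functions

*In this section we introduce operators for giants at arbitrary angles, with strings attached. Their large $N$ two point functions are summarized by three rules, which we state and then derive.*

Write $Z_I=(Z,Y,X)$, normalized so that the propagator is $1/N$. Inner products and norms refer to the free two point function. In the conventions of [1] the one loop dilatation operator is $D=g_{YM}^2H$, with

$$
H=-\sum_{I,J}{\rm Tr}\big([Z_I,Z_J]\,\partial_I\partial_J\big),\qquad (\partial_I)_{ij}=\frac{\partial}{\partial (Z_I)_{ji}} . \tag{2.1}
$$

It is Hermitian and non-negative, and it commutes with the flavor group $U(3)$.

Choose $k$ distinct vectors $\xi_a\in\mathbb C^2$ in the $Z$–$Y$ plane, independent of $N$, with

$$
r_a=|\xi_a|>1,\qquad \ell_a=r_a^2-1 .
$$

Let $\Xi_I={\rm diag}(\xi_{1I},\dots,\xi_{kI},0,\dots,0)$, so that $\Xi_3=0$. Following [17], define

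$$
O[F]=\int_{U(N)}dU\;e^{N\sum_I{\rm Tr}(\Xi_IU^\dagger Z_IU)}\,F(U^\dagger ZU). \tag{2.2}
$$

The operator $O[1]$ is BPS. It describes $k$ AdS giants, the $a$th carrying $N\ell_a$ fields. Set $\mathcal N=\|O[1]\|$.

A *letter* is either $X$ or a combination of $Z$ and $Y$, and we declare $Z,Y,X$ orthonormal. The unit letter along giant $a$ is $W_a=\sum_I\xi_{aI}Z_I/r_a$. The insertion $F$ is a product of *open words* $(w)_{ab}$ with $a,b\le k$, and of traces of non-empty words. An open word with no $X$ is *neutral*. An open word with exactly one $X$ is a *string* from $a$ to $b$.

We write $w(\bar\xi_a)$ for the number obtained by substituting $Z_I\to\bar\xi_{aI}$ in $w$. This substitution sends $W_a$ to $r_a$, and any letter orthogonal to $W_a$ to zero.

### 2.1 The Rules

**Rule 1.** If $q$ of the open words in $F$ contain $X$, then $\|O[F]\|=O(N^{-q/2}\mathcal N)$.

Now let $F$ be a product of $\nu$ strings and any number of neutral open words. The symbol $\simeq$ denotes a replacement in $F$ that changes $O[F]$ by an operator of norm $O(N^{-(\nu+1)/2}\mathcal N)$.

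**Rule 2.** A non-empty neutral word is a number:

$$
(w)_{cd}\simeq\delta_{cd}\,(1-r_c^{-2})\,w(\bar\xi_c).
$$

**Rule 3.** For a string, $(W_aw)_{ab}\simeq r_a(w)_{ab}$ and $(wW_b)_{ab}\simeq r_b(w)_{ab}$.

Call a string *reduced* if its first letter is orthogonal to $W_a$ and its last letter is orthogonal to $W_b$. Let $\mathcal K_{ab}$ be the Hilbert space of reduced strings, with the inner product taken letter by letter. Consider $\nu$ reduced strings obeying the Gauss law, so that as many leave each giant as arrive. We will also show that the operators

$$
|w^1,\dots,w^\nu\rangle=\frac{N^{\nu/2}}{\mathcal N}\prod_\sigma\Big[(1-r_{a_\sigma}^{-2})(1-r_{b_\sigma}^{-2})\Big]^{-1/4}\;O\Big[\prod_\sigma (w^\sigma)_{a_\sigma b_\sigma}\Big] \tag{2.3}
$$

have the inner products of the bosonic Fock space over $\bigoplus\mathcal K_{ab}$, up to $O(1/N)$.

### 2.2 Derivation

Let $e_a$ be the coordinate vectors of $\mathbb C^N$, and put $f_a=Ue_a$ and $u_{ab}=e_a^\dagger f_b$. One of the two group integrals in an overlap is trivial. Completing the square in the Gaussian integral gives

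$$
\langle O[F'],O[F]\rangle=\int dU\;e^{N\sum_{a,b}\langle\xi_a,\xi_b\rangle|u_{ab}|^2}\;\big\langle\,\overline{F'}\,F\,\big\rangle_{\rm free}. \tag{2.4}
$$

An open word is $f_a^\dagger wf_b$ in the ket and $e_b^\dagger w^\dagger e_a$ in the bra. The fields are shifted as follows:

$$
Z_I\to Z_I+\sum_c\bar\xi_{cI}\,e_ce_c^\dagger\quad\text{(ket)},\qquad Z_I^\dagger\to Z_I^\dagger+\sum_c\xi_{cI}\,f_cf_c^\dagger\quad\text{(bra)}.
$$

Each Wick contraction gives a power of $N$ times a polynomial in $u,\bar u$. Appendix A shows that such a polynomial integrates to $\mathcal N^2$ times its average over the torus

$$
u\ \text{diagonal},\qquad |u_{aa}|^2=1-r_a^{-2}, \tag{2.5}
$$

with an error $O(\mathcal N^2/N)$.

Expand in the shifts. Each shift cuts a word, leaving pieces made of unshifted letters. Suppose that the ket has $M$ unshifted letters and $q'$ non-empty open pieces. It then has $M-q'$ junctions between adjacent unshifted letters. Every closed index loop passes through at least one such junction, and the $M$ propagators give $N^{-M}$. The contraction is therefore at most of order $N^{-q'}$. Since $X$ is never shifted, $q'\ge q$. This proves Rule 1.

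For $\nu$ strings the leading order is $N^{-\nu}$. It requires exactly one piece per string, and one loop per junction, in both bra and ket. Thus a segment around each $X$ is contracted letter by letter with a segment of a bra string, and every other letter is replaced by its shift. In particular a neutral word becomes $\sum_{a}\bar u_{ac}\,w(\bar\xi_a)\,u_{ad}$ in the ket, and similarly in the bra. Evaluating this on (2.5) proves Rule 2.

The sum over segments factorizes into a sum to the left of $X$ and a sum to the right. Consider the right end. Let $y$ and $y'$ be the shifted tails in the ket and the bra, ending on giants $b$ and $b'$. On (2.5) they contribute

$$
\delta_{bb'}\,u_{bb}\;\overline{y'(\bar\xi_b)}\;y(\bar\xi_b)\times\begin{cases}1&\text{if $y$ or $y'$ is empty},\\ |u_{bb}|^2&\text{otherwise}.\end{cases}
$$

Use an orthonormal basis of letters containing $W_b$. Only tails that are powers of $W_b$ survive. Write the parts to the right of $X$ as $vW_b^{\,j}$ and $v'W_b^{\,j'}$, where $v$ and $v'$ do not end in $W_b$. With $j_0=\min(j,j')$, the sum over segments is

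$$
u_{bb}\,\delta_{vv'}\,r_b^{\,j+j'}\Big[(1-r_b^{-2})\sum_{i=0}^{j_0-1}r_b^{-2i}+r_b^{-2j_0}\Big]=u_{bb}\,\delta_{vv'}\,r_b^{\,j+j'}.
$$

The left end gives the same expression with $\bar u_{aa}$ and $r_a$. Hence the differences in Rule 3 have zero norm at leading order, and reduced words are orthonormal. The Gauss law cancels the phases of the $u_{aa}$, and (2.3) removes their moduli. The sum over pairings of bra and ket strings gives the Fock inner product.

## 3 Action of the Dilatation Operator

*In this section we show that at order $N$ the full dilatation operator acts on each string separately. The result is the spin chain Hamiltonian (3.2), valid at any angle between the giants.*

Acting on (2.2) replaces $\partial_I$ by $N\Xi_I+\partial_I$. The $\Xi_I$ commute, so we have exactly $HO[F]=O[H'F]$, where

$$
H'=N\sum_{I,J}{\rm Tr}\big([\Xi_I,[Z_I,Z_J]]\,\partial_J\big)-\sum_{I,J}{\rm Tr}\big([Z_I,Z_J]\,\partial_I\partial_J\big). \tag{3.1}
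$$

Let $F$ be a product of reduced strings.

The first term replaces a letter $Z_J$ by $N\sum_I[\Xi_I,[Z_I,Z_J]]$. The matrix $\Xi_I$ cuts the string into two open words, one of which is neutral. There are three possibilities.

- The neutral word contains the commutator. Its value in Rule 2 is zero.
- It is a non-empty initial or final part of the original string. Its value is again zero, because the string is reduced.
- It is empty. Then $\Xi_I$ stands at an end of the string and becomes $\xi_{aI}$ or $\xi_{bI}$.

Only the third possibility contributes at order $N$.

The second term closes an empty index loop when it acts on two adjacent letters. This gives $N(1-P)$, where $P$ swaps the two letters. Its other contributions either split a non-empty trace from one string or reconnect two strings. They carry no explicit factor of $N$, and they leave at least $\nu-1$ open words containing $X$. By Rule 1 their relative size is at most $\sqrt N$.

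For a string with letters $w_1,\dots,w_L$, define

$$
h_{ab}\,w=r_a[W_a,w_1]\,w_2\cdots w_L+r_b\,w_1\cdots w_{L-1}[w_L,W_b]+\sum_{i=1}^{L-1}(1-P_{i,i+1})\,w, \tag{3.2}
$$

with the right side reduced by Rule 3. We have shown that, for fixed words,

$$
H\,|w^1,\dots,w^\nu\rangle=N\sum_\sigma|w^1,\dots,h_{a_\sigma b_\sigma}w^\sigma,\dots,w^\nu\rangle+O(\sqrt N). \tag{3.3}
$$

The error is measured in norm, so no component has been projected out.

The operator $h_{ab}$ inherits symmetry and positivity from $H$. It is the sum of a part that preserves $L$ and a bounded part that changes $L$ by one, so it is essentially self-adjoint on finite words. Reversing words identifies $h_{ab}$ with $h_{ba}$.

Each boundary has the form familiar from [13,14]. The new feature is that $W_a\ne W_b$. A letter supplied by one giant is then not absorbed by the other, and the string can grow.

## 4 Diagonalization of the Open String Hamiltonian

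*In this section we prove that the chain has an isolated ground state over a finite range of angles. This yields the anomalous dimensions (4.6). We then compute the ground state energy in closed form at small angle and for large giants.*

Take $a=1$, $b=2$, and use $U(2)$ to set

$$
\xi_1=(\zeta_1,0),\qquad \xi_2=\zeta_2(\cos\theta,\sin\theta),\qquad \bar\zeta_1\zeta_2=r_1r_2e^{i\phi}.
$$

Write $s={\rm Re}\langle\xi_1,\xi_2\rangle$. The letter $Y'=\cos\theta\,Y-\sin\theta\,Z$ is orthogonal to $W_2$. From (3.2),

$$
hX=|\xi_1-\xi_2|^2X+v,\qquad v=\sin\theta\,(\zeta_1XY'-\zeta_2YX). \tag{4.1}
$$

At $\theta=0$ the single letter $X$ is an eigenstate, with the known energy $|\zeta_1-\zeta_2|^2$ [5,15,17]. At any other angle it mixes with longer words.

### 4.1 The Gap

Let $h_\perp$ be the compression of $h$ to words with $L\ge2$. On these words, let $T_1$ insert $W_1$ after the first letter and let $T_2$ insert $W_2$ before the last letter. Both maps are isometries, and

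$$
h_\perp=r_1^2+r_2^2-r_1(T_1+T_1^\dagger)-r_2(T_2+T_2^\dagger)+h_0 . \tag{4.2}
$$

Here $h_0\ge0$ is the compression of $\sum(1-P)$ to reduced words of each fixed length.

For $L\ge3$, the operator $T_1T_1^\dagger$ projects onto words whose second letter is $W_1$. The swap $P_{12}$ maps these to words orthogonal to all reduced words. It preserves the complementary set of reduced words, on which $1-P_{12}\ge0$. The first bond of $h_0$ is therefore at least $T_1T_1^\dagger$. In the same way the last bond is at least $T_2T_2^\dagger$. For $L=2$ both projectors vanish. Consequently

$$
h_\perp\ge\sum_{a=1,2}(r_a-T_a)(r_a-T_a^\dagger)\ge(r_1-1)^2+(r_2-1)^2 . \tag{4.3}
$$

Suppose that $|\xi_1-\xi_2|^2$ lies below this bound, which means

$$
s>r_1+r_2-1. \tag{4.4}
$$

The bound holds on a subspace of codimension one. By the min-max principle, the spectrum of $h$ below it consists of exactly one simple eigenvalue $\epsilon(\xi_1,\xi_2)$. Eliminating the longer words gives

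$$
\epsilon=|\xi_1-\xi_2|^2-\big\langle v,(h_\perp-\epsilon)^{-1}v\big\rangle . \tag{4.5}
$$

In particular $\epsilon<|\xi_1-\xi_2|^2$ whenever $\theta\neq0$.

Now take any Gauss graph with $n_{ab}$ strings joining giants $a$ and $b$, and assume (4.4) for each joined pair. Put every string in its normalized ground state $\psi$, truncated at length $L_{\max}$. The truncation leaves an error in $(h-\epsilon)\psi$ bounded by a constant times the components of $\psi$ at lengths $L_{\max}$ and $L_{\max}+1$, and these tend to zero. Let $L_{\max}$ grow sufficiently slowly with $N$ in (3.3). We obtain unit norm operators $O_N$ with

$$
\boxed{\;\big\|(D-\gamma)O_N\big\|=o(g_{YM}^2N),\qquad \gamma=g_{YM}^2N\sum_{a<b}n_{ab}\,\epsilon(\xi_a,\xi_b).\;} \tag{4.6}
$$

Appendix B shows that the weight of $O_N$ on restricted Schur polynomials with at most $k$ rows tends to $\prod_\sigma|\langle X,\psi^\sigma\rangle|^2$. This number is independent of $N$, and it is less than one if any joined pair has $\theta\ne0$. Truncating to $k$ rows amounts to dropping the second term of (4.5).

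### 4.2 Small Angles

Use $Y'$ in place of $Y$ as the basis letter at the right end of a word. In this basis $h(\theta)-h(0)$ is bounded and analytic, so $\epsilon$ is analytic in $\theta$. It is also even in $\theta$, by the symmetry $Y\to-Y$. Since $v=O(\theta)$, we may evaluate the resolvent in (4.5) at $\theta=0$.

Put $\zeta_\pm=(\zeta_1\pm\zeta_2)/2$, and choose the phase of $Z$ so that $\zeta_+>0$. Define

$$
s_0=r_1r_2\cos\phi=\zeta_+^2-|\zeta_-|^2,\qquad \epsilon_0=|\zeta_1-\zeta_2|^2 .
$$

At $\theta=0$ the number of $Y$s is conserved, so we need only the states

$$
|j,\pm\rangle=\tfrac1{\sqrt2}\big(YZ^jX\pm XZ^jY\big),\qquad j\ge0 .
$$

Let $\mathcal J$ be the tridiagonal matrix with $s_0+1$ on the diagonal and $-\zeta_+$ next to it. From (3.2) and (4.1),

$$
h_\perp-\epsilon_0=\begin{cases}2\mathcal J&\text{on }|j,-\rangle,\\ 2\big(\mathcal J-|0\rangle\langle0|\big)&\text{on }|j,+\rangle,\end{cases}\qquad v=\sqrt2\,\theta\,\big(\zeta_-|0,+\rangle-\zeta_+|0,-\rangle\big).
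$$

The matrix element $\mu=(\mathcal J^{-1})_{00}$ is the smaller root of $\mu(s_0+1-\zeta_+^2\mu)=1$. Thus $2\zeta_+^2\mu=s_0+1-\Delta$, where

$$
\Delta=\sqrt{s_0^2+1-r_1^2-r_2^2}=\sqrt{\ell_1\ell_2-r_1^2r_2^2\sin^2\phi}\,. \tag{4.7}
$$

The equation for $\mu$ can be rearranged as $|\zeta_-|^2\mu/(1-\mu)=\zeta_+^2\mu-1$. Therefore

$$
\big\langle v,(h_\perp-\epsilon_0)^{-1}v\big\rangle=\theta^2\Big(\frac{|\zeta_-|^2\mu}{1-\mu}+\zeta_+^2\mu\Big)=\theta^2(s_0-\Delta).
$$

Since $|\xi_1-\xi_2|^2=\epsilon_0+s_0\theta^2+O(\theta^4)$, we find

$$
\boxed{\;\epsilon=r_1^2+r_2^2-2r_1r_2\cos\phi+\theta^2\Delta+O(\theta^4).\;} \tag{4.8}
$$

The truncated problem gives $s_0$ in place of $\Delta$.

### 4.3 Large Giants

Scale both $\xi_a$ by a factor $\rho\to\infty$, keeping $\theta$ and $\phi$ fixed with $s>0$. By (4.2), $h_\perp-\epsilon$ is the sum of two terms. The first is

$$
G=2s+\big(|\xi_1-\xi_2|^2-\epsilon\big)+h_0\ge 2s=O(\rho^2),
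$$

which preserves $L$. The second has norm $O(\rho)$ and changes $L$ by one.

The expansion of the resolvent in the second term converges, and its odd orders do not contribute to (4.5). The even corrections are of relative order $\rho^{-2}$. On words of length two, $G=2s+O(1)$. Using $\|v\|^2=(r_1^2+r_2^2)\sin^2\theta$, we obtain

$$
\epsilon=|\xi_1-\xi_2|^2-\frac{(r_1^2+r_2^2)\sin^2\theta}{2s}+O(\rho^{-2}). \tag{4.9}
$$

This holds at finite $\theta$. It agrees with (4.8) where both apply, since $\Delta=s_0-(r_1^2+r_2^2)/2s_0+O(\rho^{-2})$.

## 5 The Oscillator Spectrum

*In this section we treat the positions of the giants as slow variables. The two giant system reduces to one degree of freedom and is therefore integrable. We compute its energy as a function of the action variable, which determines the semiclassical spectrum.*

Define $\beta_a=\sqrt{\ell_a}\,\xi_a/r_a$. The flavor generator ${\rm Tr}(Z_I\partial_J)$ inserts $N\sum_a\xi_{aJ}(Z_I)_{aa}$ in (2.2), up to terms of order one. By Rule 2 its value is $N\sum_a\bar\beta_{aI}\beta_{aJ}$. Denote the two eigenvalues of $\sum_a\bar\beta_{aI}\beta_{aJ}$ by $\lambda_1\ge\lambda_2$.

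A flavor rotation of $O_N$ can distribute the charge among $Z$, $Y$ and $X$, for example equally. The invariant measure of the impurity density is $\alpha=\lambda_2/\lambda_1$, which obeys $\alpha\le(m+p)/n$ at large $N$. Two giants of equal size with $\phi=0$ have $\alpha=\tan^2(\theta/2)$. Condition (4.4) thus admits every $\alpha<1$, provided the giants are large enough.

Differentiating (2.2) with respect to $\xi_{aI}$ inserts $N(Z_I)_{aa}$. Rule 2 and (4.6) then give the collective coordinate Lagrangian

$$
\langle O_N|\,i\partial_t-D\,|O_N\rangle=N\Big[\frac i2\sum_a\big(\bar\beta_a\cdot\dot\beta_a-\text{c.c.}\big)-g_{YM}^2\sum_{a<b}n_{ab}\,\epsilon(\xi_a,\xi_b)\Big] \tag{5.1}
$$

at leading order. The $\beta_a$ are canonical coordinates.

**Summary of the assumptions:**

- The numbers $k$ and $\nu$ and the positions $\xi_a$ are fixed as $N\to\infty$. The giants lie in a common complex plane, and each string is polarized orthogonally to it.
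- Each pair of joined giants obeys (4.4).
- In this section only, we assume that the strings follow their ground states as the giants move. This is the Born-Oppenheimer approximation, and we do not prove an adiabatic theorem for it. The giants move with frequency $O(g_{YM}^2)$, while the gap of a string is $O(g_{YM}^2N)$.

For two giants, two strings could also join into one string with both ends on giant $a$. The argument for (4.3) bounds the energy of such a string below by $2(r_a-1)^2$. This channel is closed when $|\xi_1-\xi_2|<\min_a r_a-1$, and we apply (5.1) in that region.

### 5.1 Two Giants

For $k=2$ there are four degrees of freedom, and the Hamiltonian is $g_{YM}^2\nu\epsilon$. It Poisson commutes with $\lambda_1$, $\lambda_2$ and the charge of $Z$, which also commute with each other. The system is therefore Liouville integrable at finite $\alpha$. Put

$$
A=\tfrac12(\lambda_1+\lambda_2),\qquad \Lambda=\lambda_1\lambda_2,\qquad \ell_{1,2}=A\pm x .
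$$

The determinant of the charge matrix gives

$$
\sin^2\theta=\frac{\Lambda}{A^2-x^2}. \tag{5.2}
$$

The variable $x$ generates the relative phase of the giants, so $(x,\phi)$ is the one remaining canonical pair.

Let $\mathcal I=\frac1{2\pi}\oint x\,d\phi$ be the action of an orbit around the minimum of $\epsilon$. Bohr-Sommerfeld quantization makes $N\mathcal I$ change in integer steps. The giants are identical, so only every second level is kept. The level spacing is then

$$
\omega=2\nu g_{YM}^2\,\frac{\partial\epsilon}{\partial\mathcal I}. \tag{5.3}
$$

At $\Lambda=0$ we have $\epsilon=2(A+1)-2s_0$, with $s_0=\sqrt{(A+1)^2-x^2}\,\cos\phi$. Thus $s_0$ and $x$ are two components of a classical spin of length $A+1$, precessing uniformly about the $s_0$ axis. The orbits are

$$
x=B\cos\tau,\qquad B^2=(A+1)^2-s_0^2,\qquad \mathcal I=A+1-s_0, \tag{5.4}
$$

where $\tau$ is proportional to time. Hence $\epsilon=2\mathcal I$ and $\omega=4\nu g_{YM}^2$. For $\nu=2(i+j)$ this is the spacing $8(i+j)g_{YM}^2$ found in [1].

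### 5.2 First Order in the Density

At fixed action, the first order change of the energy is the time average of the perturbation. By (4.8) and (5.2) the perturbation is $\Lambda\Delta/(A^2-x^2)$. On the orbit (5.4), equation (4.7) gives

$$
\Delta^2=s_0^2-2A-1=A^2-B^2 ,
$$

so $\Delta$ is constant along the orbit. Moreover

$$
\int_0^{2\pi}\frac{d\tau}{2\pi}\,\frac{1}{A^2-B^2\cos^2\tau}=\frac1{A\sqrt{A^2-B^2}}=\frac1{A\Delta}.
$$

The dependence on the orbit cancels, leaving $\Lambda/A=2\lambda_2+O(\lambda_2^2)$. Therefore

$$
\boxed{\;\epsilon=2\mathcal I+2\lambda_2+O(\alpha^2),\qquad \omega=4\nu g_{YM}^2\big(1+O(\alpha^2)\big),\;} \tag{5.5}
$$

for giants of any size.

The cancellation needs the mixing with additional rows. In the two row truncation the first order shift is $2\lambda_2\,s_0/\Delta$. This depends on $\mathcal I$, and it would make the oscillators anharmonic already at order $\alpha$.

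### 5.3 All Orders in the Density

Take $A$ large, with $\alpha$ and $\mathcal I/A$ fixed, and let $S={\rm Re}\langle\beta_1,\beta_2\rangle>0$. Then $s=S\big[1+A/(A^2-x^2)\big]+O(1/A)$. Equations (4.9) and (5.2) give

$$
\epsilon=2A-2S+2-\Big(2S+\frac\Lambda S\Big)\frac{A}{A^2-x^2}+O(1/A). \tag{5.6}
$$

The leading term is $2A-2S=|\beta_1-\beta_2|^2$, a harmonic oscillator for every $\alpha$.

Now $S$ and $x$ are components of a spin of length $j=(\lambda_1-\lambda_2)/2$, and $j^2=A^2-\Lambda$. The orbits have $\mathcal I=j-S$ and $x=\sqrt{j^2-S^2}\,\cos\tau$. The time average of $A/(A^2-x^2)$ is $1/Q$, where $Q=\sqrt{S^2+\Lambda}$. Averaging (5.6), we find

$$
\boxed{\;\epsilon=2\mathcal I+2\lambda_2-\frac{(Q-S)^2}{QS}+O(1/A),\qquad S=\tfrac12(\lambda_1-\lambda_2)-\mathcal I .\;} \tag{5.7}
$$

The corresponding level spacing is

$$
\omega=4\nu g_{YM}^2\Big(1-\frac{\Lambda^2}{2S^2Q^3}+O(A^{-2})\Big). \tag{5.8}
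$$

The correction starts at order $\Lambda^2$, as (5.5) requires, and it does not vanish. The oscillators become anharmonic at second order in the density.

### 5.4 More Giants

Equation (4.8) also determines how impurities hop on a general Gauss graph. Write $\beta_a=e^{i\phi_a}\big(\sqrt{\ell_a-|\eta_a|^2},\,\eta_a\big)$. Then $(\ell_a,\phi_a)$ and $(\eta_a,\bar\eta_a)$ are canonical pairs, and $N|\eta_a|^2$ counts the $Y$s on giant $a$.

Put $t_a=\eta_a/\sqrt{\ell_a}$ and $\phi_{ab}=\phi_b-\phi_a$. To quadratic order, $\theta^2=|t_a-t_b|^2$ and $\phi=\phi_{ab}+{\rm Im}\,\bar t_at_b$. Substituting in (4.8) gives

$$
\epsilon=\epsilon\big|_{\eta=0}+\Delta\Big(\frac{|\eta_a|^2}{\ell_a}+\frac{|\eta_b|^2}{\ell_b}\Big)-2\,{\rm Re}\Big(\frac{\Delta+ir_ar_b\sin\phi_{ab}}{\sqrt{\ell_a\ell_b}}\;\bar\eta_a\eta_b\Big)+O(\eta^4). \tag{5.9}
$$

By (4.7), the hopping amplitude has modulus exactly one.

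Replacing $\Delta$ by its truncated value $s_0$ gives instead the modulus $\sqrt{(N+l_a)(N+l_b)/(l_al_b)}$, where $l_a=N\ell_a$ is the row length. This is the amplitude in equation (2.4) of [11]. We thus reproduce that result within the truncation, and find that the discarded operators change it at leading order in $N$.

## 6 Discussion

We have constructed operators of definite one loop anomalous dimension for excited AdS giants at finite impurity density. The Gauss graph continues to label them, but the squared length of each edge is replaced by the ground state energy $\epsilon$ of a chain of variable length. In the adiabatic description the two giant system stays integrable. The harmonic spectrum of [1] holds to one more order in $\alpha$ than its original derivation shows, and (5.8) gives the first departure from it for large giants.

The operators with a fixed number of rows do not decouple at finite density. This does not conflict with the estimate in [1] that individual mixing amplitudes are of order $N^{-1/2}$. There are $O(\alpha N)$ impurities that can be drawn onto a string, so the probabilities can add up to $O(\alpha)$.

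Several problems remain. We have not treated long columns, a number of strings that grows with $N$, or strings polarized in the plane of the giants. We have also not computed $\epsilon$ in closed form when both the size and the angle are arbitrary, although (4.5) determines it. Finally, $\Delta$ becomes imaginary when the giants are sufficiently far apart. This suggests that the string then becomes a resonance, and it would be interesting to follow its decay.

## A The Saddle Point

For $N\ge2k$, the upper left $k\times k$ block $u$ of a Haar unitary has density proportional to $\det(1-u^\dagger u)^{N-2k}$ on $u^\dagger u<1$ [19]. The exponent in (2.4) is therefore $N\Phi$, with

$$
\Phi=\sum_{a,b}\langle\xi_a,\xi_b\rangle|u_{ab}|^2+\log\det(1-u^\dagger u).
$$

Use $2\,{\rm Re}\langle\xi_a,\xi_b\rangle=r_a^2+r_b^2-|\xi_a-\xi_b|^2$. Apply Hadamard's inequality to both $1-u^\dagger u$ and $1-uu^\dagger$, which have the same determinant. With $g_a(t)=r_a^2t+\log(1-t)$ we obtain

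$$
{\rm Re}\,\Phi\le\frac12\sum_a\Big[g_a\big((uu^\dagger)_{aa}\big)+g_a\big((u^\dagger u)_{aa}\big)\Big]-\frac12\sum_{a,b}|\xi_a-\xi_b|^2|u_{ab}|^2 ,
$$

with equality for diagonal $u$.

Each $g_a$ is strictly concave, with its maximum at $t=1-r_a^{-2}$, and the $\xi_a$ are distinct. Hence ${\rm Re}\,\Phi$ is maximal exactly on the torus (2.5), with a negative definite transverse Hessian. The imaginary part of $\Phi$ is quadratic in the off-diagonal entries, so it vanishes on the torus together with its gradient.

Laplace's method therefore applies. The transverse Gaussian integral is nonzero and is constant along the torus. Dividing by the integral with no insertion gives the statement used in section 2.2.

## B Counting the Boxes Below the Long Rows

Let $E_j$ denote the $j$th elementary symmetric function of the eigenvalues of a matrix. Consider the Capelli operator

$$
\mathcal C=\;:\!E_{k+1}\Big(\sum_IZ_I\partial_I\Big)\!:\,,
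$$

in which all derivatives stand on the right. By the Cauchy-Binet formula it is a sum of minors of the fields times the corresponding minors of the derivatives, so it is Hermitian. Each minor of derivatives antisymmetrizes $k+1$ color indices. Therefore $\mathcal C$ annihilates every restricted Schur polynomial with at most $k$ rows. We will show that, for reduced strings of lengths $L_\sigma$,

$$
\mathcal C\,|w^1,\dots,w^\nu\rangle=N^k\Big(\prod_a\ell_a\Big)\sum_\sigma(L_\sigma-1)\,|w^1,\dots,w^\nu\rangle+O(N^{k-1/2}). \tag{B.1}
$$

On (2.2), the matrix $\sum_IZ_I\partial_I$ becomes $N\mathcal M+\sum_IZ_I\partial_I$, with $\mathcal M=\sum_IZ_I\Xi_I$. Only the first $k$ columns of $\mathcal M$ are nonzero. Call its upper left block $\mathsf m$. We expand in the number of derivatives.

The term with no derivatives vanishes, because $\mathcal M$ has rank at most $k$.

The term with one derivative inserts

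$$
N^k\sum_{j=0}^k(-1)^jE_{k-j}(\mathsf m)\,\mathcal M^j
$$

in front of each letter in turn. In front of the first letter of a string this vanishes, by the Cayley-Hamilton theorem for $\mathsf m$. In front of any other letter, the terms with $j\ge1$ cut the string. They produce a neutral word containing its first or last letter, and this has value zero by Rule 2. The term with $j=0$ gives $N^k\det\mathsf m\simeq N^k\prod_a\ell_a$. This is the leading term of (B.1).

A term with $d\ge2$ derivatives has coefficient $N^{k+1-d}$. It closes no empty loop, since no two derivatives are adjacent in a trace. It lowers the number of open words containing $X$ by at most one if $d=2$, and by at most $d$ in general. By Rule 1 it is $O(N^{k-1/2})$. This proves (B.1).

Let $\Pi$ project onto diagrams with at most $k$ rows. Then $\Pi\,\mathcal C=0$. Applying $\Pi$ to (B.1) gives $\|\Pi|w^1,\dots,w^\nu\rangle\|=O(N^{-1/2})$ whenever some $L_\sigma>1$.

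On the other hand, $|X,\dots,X\rangle$ is a derivative of $O[1]$ with respect to entries of $\Xi_3$ inside the $k\times k$ block. By the Cauchy identity, it involves only diagrams with at most $k$ rows. The weight of $O_N$ in that sector is therefore the weight of its single letter component, as stated in section 4.1.
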